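\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,epigraph}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\begin{document}

\title{Linear groups with property FW acting on real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

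\begin{abstract}
    Shalen asked whether a finitely generated group that acts without fixed point on a real tree must also do so on a simplicial tree.
    Minasyan showed that this fails for certain limits of amalgams.
    We show that it fails for linear groups, even if one may pass to a subgroup of finite index and replace the simplicial tree by a CAT(0) cube complex of arbitrary, possibly infinite, dimension.

    Our examples are elementary Suzuki groups over a localized polynomial ring in two variables.
    They act on a real tree with translation lengths in ratio $\sqrt2$, and we prove that they have property FW.
    We also obtain examples that are linear over $\R$, and we answer a question of Genevois on groups with property FW without distorted abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\epigraph{\emph{Thus, in particular, $\nu$ cannot be $\theta$-invariant if it is discrete (since the ratio of two values of a discrete valuation is always rational).}}{P.~Hitzelberger, L.~Kramer and R.~M.~Weiss \cite{HKW}}

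An action of a group on a real tree is usually a means to an end: one hopes to turn it into an action on a simplicial tree, and hence into a splitting of the group.
Shalen asked whether this is always possible for a finitely generated group acting without fixed point \cite[Question~A]{Shalen}.
In other words, does Serre's fixed point property FA for simplicial trees imply the fixed point property F$\R$ for real trees?
Three lines of work bear on this question.

\begin{itemize}
    \item
        Many real trees come from linear groups over valued fields, as in the work of Morgan and Shalen \cite{MS}.
        For the trees attached to $\SL_2$, the answer is positive, because a trace that is not integral at some valuation is not integral at some discrete valuation either; see \cite{Bass}.
        The theory of Rips, developed in \cite{BF,Sela,Gui}, produces splittings from much more general actions, under assumptions on the arc stabilizers.
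    \item
        In 2014, Minasyan answered the general question in the negative \cite{Min}.
        His groups are direct limits of sequences of amalgams designed for this purpose.
    \item
        A group has \emph{property FW} if each of its actions on a CAT(0) cube complex, of any dimension, has a fixed point.
        This is implied by Kazhdan's property (T), and it implies FA for all subgroups of finite index \cite{Cor13}.
        Groups with FW but without (T) are not easy to come by.
        The first ones were Cornulier's arithmetic examples such as $\SL_2(\Z[\sqrt2])$ \cite{Cor13,Cor15}, and an amenable example was found recently \cite{MNZ}.
        As the argument for $\SL_2(\Z[\sqrt2])$ rests on distortion, Genevois asked for a finitely generated example in which all finitely generated abelian subgroups are undistorted \cite[Question~4.1]{Gen}.
\end{itemize}

To the best of our knowledge, this leaves Shalen's question open for linear groups.
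One might expect a positive answer there, at least for a subgroup of finite index, since real valuations can be approximated by discrete ones.
This reasoning breaks down for the Suzuki groups.
They are defined in terms of a square root $\sigma$ of the Frobenius endomorphism, and they act on a tree for those valuations that are multiplied by $\sqrt2$ under $\sigma$ \cite{Tits86,HKW}.
No such valuation is discrete.
The trees themselves are therefore well known; our task is to show that a suitable finitely generated Suzuki group has no combinatorial action of any other origin.

\medskip

Our main results are Theorems~\ref{thm:main} and~\ref{thm:zero}.
The first states that if $q$ is a sufficiently large odd power of $2$, then the elementary Suzuki group over
\[ \F_q\Bigl[x,\ y,\ \frac1{(x^q-x)(y^q-y)}\Bigr], \]
which is a finitely generated subgroup of $\Sp_4(\F_q(x,y))$, \emph{has property FW and acts on a real tree without fixed point}.
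The second provides a finitely generated subgroup of some $\SL_n(\R)$ with the same two properties.
The first group also answers the question of Genevois (Corollary~\ref{cor:Genevois}).

The proof of property FW has three steps.
We find a fixed point first for the torus (section~\ref{se:torus}), which is where the irrationality of $\sqrt2$ is used, and then for the Borel subgroup (section~\ref{se:borel}).
For arithmetic groups one would now conclude by bounded generation, but no such result is available over our two-dimensional ring.
Instead, we prove an equidistribution statement in the finite quotients of the ring (section~\ref{se:finite}) and use it to move the fixed point of the Borel subgroup closer and closer to being fixed by the whole group (section~\ref{se:FW}).
Characteristic zero is treated in section~\ref{se:zero}.

\section{Suzuki groups over rings}\label{se:suzuki}

Let $q = 2^{2e+1} \geq 8$, let $\F = \F_q$ and let $K = \F(x,y)$.
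We define an endomorphism $\sigma$ of $K$ by
\[ x^\sigma = y, \qquad y^\sigma = x^2, \qquad \lambda^\sigma = \lambda^{2^{e+1}} \quad (\lambda \in \F), \]
so that $(a^\sigma)^\sigma = a^2$ for all $a \in K$.
We use exponential notation such as $a^{1+\sigma} = a a^\sigma$.
Let
\[ R := \F\bigl[x, y, (x^q-x)^{-1}, (y^q-y)^{-1}\bigr], \qquad T := R^\times . \]
The group $T$ is generated by $\F^\times$ and the elements $x+\alpha$, $y+\alpha$ with $\alpha \in \F$, and it generates $R$ additively.
Since $(\sigma+1)(\sigma-1) = 1$, the maps $t \mapsto t^{1\pm\sigma}$ are automorphisms of $T$ and of $\F^\times$.

The pair $(R,\sigma)$ is a \emph{twisted ring} in the sense of De Medts and Naert \cite{DMN}.
Suzuki groups can be defined functorially over such rings \cite{DMN,Smo}, which will allow us to reduce modulo $\sigma$-stable ideals.
We only need the following matrices.

\begin{definition}
    \begin{enumerate}[(i)]
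        \item
            For $a, b \in K$ and $t \in K^\times$, let $N(a,b) := a^{2+\sigma} + ab + b^\sigma$,
            \[ u(a,b) := \begin{pmatrix} 1&0&0&0 \\ a&1&0&0 \\ b&a^\sigma&1&0 \\ N(a,b)&a^{1+\sigma}+b&a&1 \end{pmatrix}, \qquad
               w := \begin{pmatrix} 0&0&0&1 \\ 0&0&1&0 \\ 0&1&0&0 \\ 1&0&0&0 \end{pmatrix}, \]
            $h(t) := \diag(1, t, t^{1+\sigma}, t^{2+\sigma})$ and $z(b) := u(0,b)$.
            These are similitudes of the alternating form $\langle\cdot,\cdot\rangle$ with Gram matrix $w$.
            We view them in $\PGL_4(K)$, and we call $a$ the \emph{first coordinate} of $u(a,b)$.
        \item
            Let $U := \{ u(a,b) \mid a,b \in R \}$ and $Z := z(R)$.
            We identify $T$ with $h(T)$, and we set
            \[ B := U \rtimes T, \qquad \Gamma := \langle B, w \rangle, \qquad \Gamma_0 := \langle U, wUw \rangle . \]
            We call $\Gamma_0$ the \emph{elementary Suzuki group} over $R$.
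            Since $\Sp_4(K)$ has trivial center, $\Gamma_0$ can be viewed as a subgroup of $\Sp_4(R)$.
    \end{enumerate}
\end{definition}

Matrix multiplication gives the standard relations
\begin{gather}
    u(a,b)\,u(c,d) = u(a+c,\ b+d+a^\sigma c), \label{eq:U} \\
    h(t)\,u(a,b)\,h(t)^{-1} = u(ta,\ t^{1+\sigma} b), \qquad w\,h(t)\,w = h(t^{-1}), \label{eq:T} \\
    w\,z(1)\,w = v\,w\,v^{-1}, \quad \text{where } v := u(1,0). \label{eq:w}
\end{gather}
In particular, $Z$ is central in $U$, and both $ZT$ and $B/Z$ are isomorphic to the affine group $R \rtimes T$, by isomorphisms preserving the factor $T$.
Moreover,
\begin{equation}\label{eq:five}
    (z(1)w)^5 = 1 .
\end{equation}
Indeed, by~\eqref{eq:w}, conjugation by $v$ squares $z(1)w$, whereas conjugation by $v^2 = z(1)$ inverts it.

\begin{proposition}\label{pr:fg}
    The groups $B$ and $\Gamma$ are finitely generated, and $\Gamma_0$ is a perfect subgroup of finite index in $\Gamma$.
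\end{proposition}
\begin{proof}
    The $T$-conjugates of $v$ and of $v^2$ generate $U$, so $B = \langle T, v \rangle$.
    The group $\Gamma_0$ is normalized by $T$ and contains $w$ by~\eqref{eq:w}.
    Hence it is normal in $\Gamma$ and contains $h(t)wh(t)^{-1}w = h(t^2)$ for all $t \in T$, so it has finite index.
    For $\lambda \in \F \setminus \F_2$ we have $h(\lambda) \in \Gamma_0$ and $[h(\lambda), U] = U$, so $\Gamma_0$ is perfect.
\end{proof}

The next result is due to Tits \cite{Tits86} and Hitzelberger, Kramer and Weiss \cite{HKW}.
We include the short argument for our field.

\begin{proposition}\label{pr:tree}
    The group $\Gamma$ acts isometrically on a real tree in such a way that $h(x)$ is hyperbolic.
    In particular, no subgroup of finite index has a fixed point.
\end{proposition}
\begin{proof}
    Let $|\cdot|$ be the absolute value on $K$ with
    \[ \log \bigl| \textstyle\sum c_{ij} x^i y^j \bigr| = \max \{ i + j\sqrt2 \mid c_{ij} \neq 0 \} . \]
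    It has residue field $\F$, and $|a^\sigma| = |a|^{\sqrt2}$.
    We claim that
    \[ |N(a,b)| = \max\bigl( |a|^{2+\sqrt2}, |b|^{\sqrt2} \bigr) . \]
    If $|b| \neq |a|^{1+\sqrt2}$, then one of the two outer terms of $N(a,b)$ strictly dominates the others.
    Otherwise $b = a^{1+\sigma} c$ with $|c| = 1$ and $N(a,b) = a^{2+\sigma}(1 + c + c^\sigma)$; the residue of $1+c+c^\sigma$ has trace $1$ over $\F_2$, so it is non-zero.
    This proves the claim.
    By~\eqref{eq:U}, it follows that $d(u,u') := |\langle u e_1, u' e_1 \rangle| = |N(u^{-1}u')|$ is an ultrametric on $U_K := \{ u(a,b) \mid a,b \in K \}$.

    Consider the ovoid $\Omega := \{ [e_4] \} \cup \{ [u e_1] \mid u \in U_K \} \subseteq \mathbb{P}^3(K)$ of \cite{Tits62}.
    It is invariant under $B$, and also under $w$, by the identity $N^{1+\sigma} = b^{2+\sigma} + abN^\sigma + a^\sigma N^2$ for $N = N(a,b)$.
    Let $\mathcal{T}$ be the quotient of $U_K \times \R$ in which $(u,s)$ is identified with $(u',s)$ whenever $s \geq \log d(u,u')$.
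    This is a real tree, the points of $\Omega$ are ends of $\mathcal T$ (with $[e_4]$ corresponding to $s \to +\infty$), and $\mathcal T$ is the union of the lines joining these ends.
    Up to sign, the oriented length of the intersection of two such lines $P_1P_2$ and $P_3P_4$ is
    \[ \log \left| \frac{\langle P_1,P_3 \rangle \langle P_2,P_4 \rangle}{\langle P_1,P_4 \rangle \langle P_2,P_3 \rangle} \right| . \]
    These cross-ratios determine the tree and are preserved by similitudes, so $\Gamma$ acts on $\mathcal T$.
    The element $h(t)$ translates the line $\{1\} \times \R$ by $(2+\sqrt2) \log |t|$.
\end{proof}

We will need one further family of relations.
Units congruent to $1$ modulo a given element play a similar role in Serre's work on $\SL_2$ \cite{Serre}.

\begin{proposition}\label{pr:gamma}
    Let $s \in T$ and let $r \in R \setminus \{0\}$ divide $1+s$.
    Then there is an element $\gamma \in B$ that is inverted by conjugation by $w z(r) w$, and such that for all $j \geq 1$ we have $\gamma^j \in u_j T$, where $u_j \in U$ has first coordinate $r^{1-\sigma}(1+s^j)^\sigma$.
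\end{proposition}
\begin{proof}
    Let $c := r^{1-\sigma} \in K^\times$, so that $c^{1+\sigma} = r^{-1}$, and let $v_c := u(c,0)$.
    Conjugating~\eqref{eq:w} by $h(c)$ gives $w z(r) w = v_c\, h(c^2)\, w\, v_c^{-1}$.
    For each $t \in K^\times$, this element inverts
    \[ v_c\, h(t)\, v_c^{-1} = u\bigl( c(1+t),\ t c^{1+\sigma}(1+t^\sigma) \bigr)\, h(t) . \]
    Let $\gamma$ be the latter element for $t = s^\sigma$.
    If $1+s = rg$ with $g \in R$, then $\gamma = u(r g^\sigma, s^\sigma r g^2)\, h(s^\sigma) \in B$.
    Its $j$-th power corresponds to $t = s^{j\sigma}$.
\end{proof}

\section{Commensurated subsets}\label{se:comm}

We work with the combinatorial definition of property FW.
For its equivalence with the fixed point property on CAT(0) cube complexes, and for the fact that it passes to subgroups of finite index, we refer to \cite[\S 1.A and Proposition~5.B.1]{Cor13}.

\begin{definition}
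    Let $G$ be a group acting on a set $X$, and let $A \subseteq X$.
    \begin{enumerate}[(i)]
        \item
            The group $G$ \emph{commensurates} $A$ if $gA \mathbin\triangle A$ is finite for all $g \in G$.
            It \emph{transfixes} $A$ if $A$ differs from a $G$-invariant subset by a finite set.
        \item
            The group $G$ has \emph{property FW} if, in each of its actions, it transfixes every subset that it commensurates.
        \item
            A subset of $X$ is \emph{split} if it meets both $A$ and $X \setminus A$.
    \end{enumerate}
\end{definition}

\begin{remark}\label{rem:comm}
    Let $G$ be a finitely generated group commensurating $A$.
    \begin{enumerate}[(i)]
        \item\label{comm:orbits}
            Only finitely many edges of the Schreier graph of $X$ are split.
            Hence only finitely many orbits are split, and to show that $A$ is transfixed we may assume that $X$ is a single split orbit.
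        \item\label{comm:quot}
            Suppose that a normal subgroup $H$ preserves $A$ and that $G/H$ transfixes the image of $A$ in the set of $H$-orbits.
            Then $G$ transfixes $A$.
            Indeed, on a split $G$-orbit, some $gA \mathbin\triangle A$ is a non-empty finite $H$-invariant set, so all $H$-orbits there are finite.
        \item\label{comm:hilb}
            The group $G$ acts isometrically on the real affine Hilbert space $1_A + \ell^2(X)$.
            If it fixes a point $p$, then it transfixes $A$, since $\{ o \in X \mid p(o) > 1/2 \}$ differs from $A$ by a finite set.
    \end{enumerate}
\end{remark}

\begin{proposition}\label{pr:lamp}
    Let $V$ be an elementary abelian $2$-group and let $G = V \rtimes \langle \gamma \rangle$ commensurate $A \subseteq X$.
    Let $o \in X$ be such that $\gamma^n o \in A$ and $\gamma^{-n} o \notin A$ for all large $n$, and assume that $\gamma$ normalizes the stabilizer $V_o$.
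    Then $Vo$ is finite.
\end{proposition}
\begin{proof}
    We may assume that $X = Go$ and, dividing by $V_o$, that $V$ acts freely.
    We write this action additively, so $O := Vo$ is an affine space over $\F_2$.
    Suppose that $V$ is infinite.
    Call a point \emph{special} if its $\langle\gamma\rangle$-orbit is finite or split, and let $k$ be the number of split $\langle\gamma\rangle$-orbits.
    Fix $d$ such that $2^d > 6(k(d+1)+1)$.

    We claim that there is a subspace $W \leq V$ of dimension $d$ such that, for all $n \in \Z$, every coset of $\gamma^n W$ in $O$ contains at most $k(d+1)+1$ special points.
    If no positive power of $\gamma$ preserves $O$, then $O$ meets no finite $\langle\gamma\rangle$-orbit and meets each of the others at most once, so any $W$ will do.
    Otherwise, let $\delta$ generate the stabilizer of $O$ in $\langle\gamma\rangle$.
    The points of an infinite $\langle\delta\rangle$-orbit in $O$ are affinely independent, because an affine relation would be a recurrence confining the orbit to a finite affine subspace.
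    So such an orbit meets a $d$-dimensional coset in at most $d+1$ points.
    Let $W$ be spanned by the vectors $\delta^i o - o$ with $1 \leq i \leq d$.
    By the same independence, no non-zero vector of $\gamma^n W$ has a finite $\langle\gamma\rangle$-orbit, so each coset of $\gamma^n W$ contains at most one point with finite orbit.
    This proves the claim.

    Let $E$ be the finite set of points $o'$ for which $o' + W$ is split.
    For large $L$, choose $n, m \in \{ L+1, \dots, 2L \}$ and then $a \in \gamma^{-n} W$ and $b \in \gamma^m W$, uniformly at random.
    With probability at least $1/2 - 2|E|/L > 0$, none of $o+a$, $o+b$, $o+a+b$ is special, and
    \[ \gamma^{-m}(o+a) \notin E, \qquad \gamma^n(o+b) \notin E . \]
    Since $L$ is large, we also have $\gamma^n o \in A \setminus E$ and $\gamma^{-m} o \notin A \cup E$.
    Hence $\gamma^n(o+a) \in A$ and $\gamma^{-m}(o+b) \notin A$.
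    The orbits of $o+a$ and $o+b$ are not split, so $\gamma^{-m}(o+a) \in A$ and $\gamma^n(o+b) \notin A$.
    As these two points are outside $E$, we get $\gamma^{-m}(o+a+b) \in A$ and $\gamma^n(o+a+b) \notin A$.
    So $o+a+b$ is special, a contradiction.
\end{proof}

\section{The torus}\label{se:torus}

The following observation is the source of the difference between real and simplicial actions.

\begin{proposition}\label{pr:half}
    Let $\varphi \colon T \to \Z$ be a non-zero homomorphism and let $n \in \Z$.
    Then the subgroup generated by $\{ u(t,0) \mid t \in T,\ \varphi(t) \geq n \}$ contains $Z$.
\end{proposition}
\begin{proof}
    Since $\sigma^2 = 2$ on $T$ and $\sqrt2 \notin \Q$, the homomorphisms $\varphi$ and $\varphi \circ \sigma$ are linearly independent.
    Hence there is a $t_0 \in T$ with $\varphi(t_0) > 0 > \varphi(t_0^\sigma)$.
    Given $\tau \in T$, let $s$ be a high power of $t_0$ and let $t := \tau s^{-\sigma}$, so that $\varphi(s), \varphi(t) \geq n$.
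    For each $\lambda \in \F^\times$ we have $\varphi(\lambda) = 0$, so our subgroup contains
    \[ \bigl[ u(\lambda^{-\sigma} s, 0),\ u(\lambda t, 0) \bigr] = z(\lambda^{-1} \tau + s t^\sigma) . \]
    Fix $\lambda \neq 1$ and multiply by the element obtained for $\lambda = 1$.
    This gives $z((1+\lambda^{-1})\tau)$, and these elements generate $Z$ as $\tau$ runs through $T$.
\end{proof}

\begin{proposition}\label{pr:torus}
    If $\Gamma$ commensurates $A \subseteq X$, then $T$ transfixes $A$.
\end{proposition}
\begin{proof}
    Call $o \in X$ \emph{bad} if both $To \cap A$ and $To \setminus A$ are infinite.
    By Remark~\ref{rem:comm}\eqref{comm:orbits}, the bad points form finitely many $T$-orbits, and we have to show that there are none.
    If $o$ is bad, then the abelian group $T/T_o$ has more than one end, so it has rank one.
    Hence there is a surjective homomorphism $\varphi = \varphi_o \colon T \to \Z$, vanishing on $T_o$, such that $to \in A$ for $\varphi(t) \gg 0$ and $to \notin A$ for $\varphi(t) \ll 0$.
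    Let $T_1 \geq T_o$ be the stabilizer in $T$ of the orbit $Uo$.

    We first show that $\varphi(T_1) = 0$.
    Suppose that $\varphi(\gamma) > 0$ for some $\gamma \in T_1$; then $T_1$ has finite index in $T$.
    Since $Z$ is central in $U$, all points of $Uo$ have the same stabilizer in $Z$, so $\gamma$ normalizes $Z_o$.
    By Proposition~\ref{pr:lamp}, $Z_o$ has finite index in~$Z$.
    As $Bo$ consists of finitely many $U$-orbits, $Z$ acts on $Bo$ through a finite quotient, and so $A \cap Bo$ differs from a $Z$-invariant set by a finite set.
    We can now apply Proposition~\ref{pr:lamp} once more, to the action of $(U/Z) \rtimes \langle\gamma\rangle$ on the set of $Z$-orbits in $Bo$.
    We find that $Uo$ is finite, which is absurd because it contains $\langle\gamma\rangle o$.

    We therefore have a well-defined \emph{height} function
    \[ \hgt \colon Bo \to \Z \colon u\,h(t)\,o \mapsto \varphi(t) \qquad (u \in U,\ t \in T) . \]
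    We next show that $z(1)o$ is bad.
    Choose finitely many generators of $T$ on which $\varphi$ takes only the values $0$ and $1$.
    Together with $v$, they generate $B$.
    Choose $n$ such that no split edge of the corresponding Schreier graph of $Bo$ has an endpoint with $|\hgt| \geq n$.
    Then the set $\{ o' \in Uo \mid h(t) o' \in A \}$ is the same for all $t$ with $\varphi(t) \geq n$; call it $A^+$.
    Since $v\,h(t) = h(t)\,u(t^{-1},0)$, it is invariant under $u(t^{-1},0)$ for all these~$t$, and hence under $Z$ by Proposition~\ref{pr:half}.
    The same holds for the set $A^-$ obtained for $\varphi(t) \leq -n$.
    As $o \in A^+ \setminus A^-$, we get $z(1)o \in A^+ \setminus A^-$, so $z(1)o$ is indeed bad.

    Now fix $\varphi$, and let $Y$ be the set of all bad points $o'$ with $\varphi_{o'} = \pm\varphi$.
    It is invariant under $z(1)$ by what we have just seen, and under $w$ because $w$ inverts $T$ and commensurates $A$.
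    Choosing a height function with respect to $\varphi$ on each $B$-orbit meeting $Y$, we obtain a function on $Y$ with
    \[ \hgt(t o') = \hgt(o') + \varphi(t), \qquad \hgt(z(1) o') = \hgt(o') . \]
    The function $o' \mapsto \hgt(o') + \hgt(w o')$ is $T$-invariant, so it is bounded on $Y$.
    Thus $z(1)w$ reverses heights up to a bounded error, and so does its fifth power.
    By~\eqref{eq:five}, the height is bounded on $Y$, contradicting $\varphi \neq 0$.
\end{proof}

\section{The Borel subgroup}\label{se:borel}

In this section we use the relations $1 = \zeta^{2^k} + (1+\zeta)^{2^k}$ between units, which are familiar from Ledrappier's example \cite{Led}.

\begin{proposition}\label{pr:affine}
    If $R \rtimes T$ commensurates a $T$-invariant subset $A \subseteq X$, then it transfixes $A$.
\end{proposition}
\begin{proof}
    We may assume that $X$ is a single split orbit.
    We write the action of $R$ additively, and for $o \in X$ and $t \in T$ we call $\{o, o+t\}$ an \emph{edge of direction} $t$.
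    Let $E$ be the finite set of points $o$ for which $\{o,o+1\}$ is split.
    Then $E \neq \emptyset$, and $\{o, o+t\}$ is split if and only if $o \in tE$.
    Let $O$ be an $R$-orbit meeting $E$, let $T_1$ be its stabilizer in $T$, and let $M \leq R$ be the common stabilizer of its points.

    We first show that $T_1$ has finite index in $T$.
    If not, then some $x+\alpha$ (or some $y+\alpha$, which is similar) has infinite order modulo $T_1$.
    Let $\beta \in \F \setminus \{\alpha\}$.
    Put $\zeta := (x+\alpha)/(\alpha+\beta)$ if $x+\beta$ has infinite order modulo $T_1$, and $\zeta := (x+\beta)/(x+\alpha)$ otherwise.
    In both cases, $\zeta$ and $1+\zeta$ are units of infinite order modulo $T_1$.
    The directions of the split edges in $O$ lie in finitely many cosets of $T_1$.
    So for large $k$, no edge in $O$ of direction $\zeta^{2^k}$ or $(1+\zeta)^{2^k}$ is split, and then neither is any edge in $O$ of direction~$1$.
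    This contradicts the choice of $O$.

    If $O$ is finite, then so is $X$, and we are done.
    So assume that $R/M$ is infinite.
    Since $T$ generates $R$ additively, there is a $t_0 \in T$ such that the stabilizer $T_2$ of $t_0 + M$ in $T_1$ has infinite index.
    Let $\{o, o+s\}$ be a split edge in $O$, of direction $s$.
    For each $t \in T$, one of the three other sides of the quadrangle $o$, $o+s$, $o+s+t$, $o+t$ is split, so
    \[ o \in tE \quad \text{or} \quad o+s \in tE \quad \text{or} \quad o+t \in sE . \]
    Hence $t_0 T_1$ is covered by finitely many cosets of $T_o$, $T_{o+s}$ and $T_2$.
    One of these subgroups must have finite index, so $o$ or $o+s$ has a finite $T$-orbit.

    Thus every split edge in $O$ meets the union $Y$ of the finite $T$-orbits meeting $E$, which is a finite set.
    Any two points of $O \setminus Y$ are joined by a path avoiding $Y$: take any path between them, translate it off $Y$ by a suitable $t \in T$, and add two edges of direction $t$.
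    So $O \setminus Y$ is not split.
    As $X$ is a finite union of $T$-translates of $O$, the set $A$ is finite or cofinite.
\end{proof}

\begin{corollary}\label{cor:borel}
    If $\Gamma$ commensurates $A \subseteq X$, then $B$ transfixes $A$.
\end{corollary}
\begin{proof}
    By Propositions~\ref{pr:torus} and~\ref{pr:affine}, we may assume that $A$ is $ZT$-invariant.
    Now apply Proposition~\ref{pr:affine} to $B/Z$, and use Remark~\ref{rem:comm}\eqref{comm:quot}.
\end{proof}

\section{Equidistribution in congruence quotients}\label{se:finite}

The elements of Proposition~\ref{pr:gamma} involve the expression $r^{1-\sigma}$.
We will take $r$ to be a polynomial in $x$ alone, and we will see that $r^{1-\sigma}$ is nevertheless well distributed in the finite quotients of the whole ring $R$.
From now on, all implied constants are absolute, and all random elements take finitely many values.

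\begin{definition}
    \begin{enumerate}[(i)]
        \item
            A \emph{level} is a non-constant polynomial $F \in \F[x]$ without roots in~$\F$.
            The ideal $I_F := (F, F^\sigma)$ of $R$ is $\sigma$-stable, and
            \[ R/I_F = C \otimes_\F C^\sigma, \quad \text{where } C := \F[x]/(F),\ C^\sigma := \F[y]/(F^\sigma) . \]
            Notice that $\sigma$ induces a ring isomorphism $C \to C^\sigma$, and that each ideal of finite index in $R$ contains some $I_F$.
            We let $U(F) := \{ u(a,b) \mid a,b \in I_F \}$; this is a normal subgroup of finite index in $U$.
        \item
            A random element $g$ of a finite group is \emph{$\varepsilon$-spread} if $|\Ex \langle g\xi, \xi \rangle| \leq \varepsilon \|\xi\|^2$ for each vector $\xi$ in each unitary representation without non-zero invariant vectors.
            It suffices to check this on the non-trivial irreducible representations.
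    \end{enumerate}
\end{definition}

\begin{proposition}\label{pr:zeros}
    Let $F$ be a level, let $\chi$ be a non-zero $\F$-linear form on $C \otimes_\F C^\sigma$, and let $r \in C^\times$ be uniformly distributed.
    Then $\Pr[\chi(r^{1-\sigma}) = 0] = O(q^{-1/6})$.
\end{proposition}
\begin{proof}
    We may assume that $q$ is large.
    Let $\beta(a,b) := \chi(ab^\sigma)$ for $a,b \in C$; this is linear in $a$ and $\sigma$-semilinear in $b$.
    Let $f(r) := \beta(r, r^{-1})$ if $r \in C^\times$, and $f(r) := 0$ otherwise.
    Then $f(\lambda r) = \lambda^{1-\sigma} f(r)$ for $\lambda \in \F^\times$.
    In the first three steps, we assume that $C$ is local, and we let $\rho$ be the proportion of $r \in C$ with $f(r) \neq 0$.

    \smallskip
    \emph{Step 1: $\rho > 0$.}
    The $\F$-span $\mathcal A$ of the elements $r^{1-\sigma}$ is a subalgebra of $C \otimes C^\sigma$, and we have to show that it is everything.
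    Write $C = k[\nu]$, where $k$ is a field of order $2^n$ containing $\F$ and $\nu$ is nilpotent.
    The $\F$-algebra homomorphisms from $k \otimes k^\sigma$ to $\overline\F$ are the maps $a b^\sigma \mapsto a^{2^i} b^{2^j}$, where $0 \leq i,j < n$ and $i \equiv 0$, $j \equiv e+1 \pmod{2e+1}$.
    If the maps for $(i,j)$ and $(i',j')$ agree on all $r^{1-\sigma}$ with $r \in k^\times$, then $2^i + 2^{j'} \equiv 2^{i'} + 2^j \pmod{2^n-1}$, and comparing binary digits gives $(i,j) = (i',j')$.
    Hence $\mathcal A$ contains the \'etale algebra $k \otimes k^\sigma$.
    Moreover,
    \[ (1+\lambda\nu)^{1-\sigma} \equiv 1 + \lambda\nu + \lambda^\sigma \nu^\sigma \mod (\nu,\nu^\sigma)^2 . \]
    Taking $\lambda = 1$ and some $\lambda \in \F \setminus \F_2$, we see that $\mathcal A$ contains $\nu$ and $\nu^\sigma$ modulo $(\nu,\nu^\sigma)^2$.
    So $\mathcal A = C \otimes C^\sigma$.

    \smallskip
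    \emph{Step 2: $\rho \geq 1/10$.}
    For $a \in C$, $d \in C^\times$ and distinct $b, c \in \F$, let
    \[ \ell_b := a + bd, \qquad m_{bc} := \ell_b \ell_c / d = \ell_b^2/d + (b+c)\ell_b . \]
    If $\ell_b$ and $\ell_c$ are units, then $(b+c)\, m_{bc}^{-1} = \ell_b^{-1} + \ell_c^{-1}$, and hence
    \begin{equation}\label{eq:key}
        (b+c)^\sigma f(m_{bc}) = g_b + g_c + (b+c)\bigl( f(\ell_b) + f(\ell_c) \bigr),
    \end{equation}
    where $g_b := \beta(\ell_b^2/d, \ell_b^{-1})$.
    Choose $a$ with $f(a) \neq 0$, and fix distinct $b, c, c' \in \F^\times$.
    If we add~\eqref{eq:key} over the four pairs in $\{0,b\} \times \{c,c'\}$, then the terms $g$ cancel, and $f(\ell_0) = f(a)$ has coefficient $c+c' \neq 0$.
    So whenever $d, \ell_b, \ell_c, \ell_{c'}$ are units, $f$ is non-zero on one of
    \[ \ell_b,\quad \ell_c,\quad \ell_{c'},\quad m_{0c},\quad m_{0c'},\quad m_{bc},\quad m_{bc'} . \]
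    The first five are injective functions of $d$.
    The values of $m_{bc}$ at $d$ and $d'$ agree only if $(d+d')(a^2 + bc\,dd') = 0$.
    If $a^2 + bc\,d^2$ is a unit, then one of these two factors is a unit; so $m_{bc}$ is at most two-to-one on such $d$, and similarly for $m_{bc'}$.
    We have excluded at most six residue classes for $d$, so $9\rho \geq 1 - 6/q$.

    \smallskip
    \emph{Step 3: $\rho = 1 - O(q^{-1/6})$.}
    Choose $a, d \in C$ and $b, c \in \F$ independently and uniformly.
    Let $\mathcal E(b,c)$ be the event that $b \neq c$, that $d, \ell_b, \ell_c$ are units, and that $f(\ell_b) \neq 0$ and $f(m_{bc}) = 0$.
    Given $b \neq c$ and the unit $\ell_b$, the element $d$ is uniform and $m_{bc}$ is an injective function of $d \in C^\times$.
    Hence
    \[ \Pr[\mathcal E(b,c)] \geq \rho(1-\rho) - O(1/q) . \]
    By Jensen's inequality, $\Pr[\mathcal E(b,c)]^6$ is at most the probability that all six events $\mathcal E(b_i, c_j)$ hold, for the same $a,d$ and for independent uniform $b_1, b_2, b_3, c_1, c_2 \in \F$.
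    We show that this probability is $O(1/q)$; we may assume that the five scalars are distinct.

    If the six events hold, then adding~\eqref{eq:key} for $c_1$ and $c_2$ shows that $f(\ell_{b_i})$ is an affine function of $b_i$.
    So $\sum_i \lambda_i f(\ell_{b_i}) = 0$, where $\lambda_1 := b_2+b_3$, $\lambda_2 := b_1+b_3$ and $\lambda_3 := \lambda_1 + \lambda_2$.
    In terms of $r_i := \lambda_i \ell_{b_i}$, we have $r_3 = r_1 + r_2$, $f(r_1) \neq 0$ and
    \[ \lambda_1^\sigma \bigl( f(r_1) + f(r_3) \bigr) = \lambda_2^\sigma \bigl( f(r_2) + f(r_3) \bigr) . \]
    Now $(r_1, r_2)$ is uniform in $C^2$ and independent of the $b_i$.
    The probability that $f(r_2) = f(r_1) \neq 0$ is at most $1/(q-1)$, as one sees by rescaling $r_2$.
    If $f(r_1) \neq f(r_2)$, then the displayed equation holds for at most one value of $\lambda_1/\lambda_2$, so with probability at most $1/(q-2)$.
    We conclude that $\rho(1-\rho) = O(q^{-1/6})$, and Step~2 finishes the local case.

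    \smallskip
    \emph{Step 4: the general case.}
    Write $C = \prod_l C_l$ with $C_l$ local, and $r = (r_l)$.
    Put $c_{kl} := \beta(r_k, r_l^{-1})$, and fix $i,j$ with $\beta(C_i, C_j) \neq 0$.
    Then $\Pr[c_{ij} = 0] = O(q^{-1/6})$.
    For $i = j$ this is Step~3, and for $i \neq j$ it holds because a hyperplane of a local algebra contains a proportion at most $1/(q-1)$ of the units.
    Multiplying the $r_l$ by independent uniform $\lambda_l \in \F^\times$ does not change the distribution of $r$, and turns $f(r)$ into $\sum_{k,l} \lambda_k \lambda_l^{-\sigma} c_{kl}$.
    After multiplication by $\lambda_j^\sigma$, this becomes a polynomial in $\lambda_j$ of degree at most $\sqrt{2q}+1$, with constant term $\sum_{k \neq j} \lambda_k c_{kj}$ and linear coefficient $c_{jj}$.
    If $c_{ij} \neq 0$, then this polynomial is non-zero with probability at least $1 - 1/(q-1)$, and in that case it vanishes at $\lambda_j$ with probability $O(q^{-1/2})$.
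\end{proof}

\begin{proposition}\label{pr:spread}
    Let $u$ be a random element of $U/U(F)$ whose first coordinate is $\varepsilon$-spread in $R/I_F$, with $\varepsilon \leq 1$.
    Then $u$ is $(\varepsilon + \sqrt{2/q})^{1/2}$-spread.
\end{proposition}
\begin{proof}
    Let $\pi$ be a non-trivial irreducible representation.
    If it is trivial on $Z$, there is nothing to prove.
    Otherwise, $z(b)$ acts as a scalar $\psi(b)$, and $\psi(t^{1+\sigma}) \neq 1$ for some $t \in T$.
    So there is a $\kappa \in \F^\times$ such that for all $\lambda, \mu \in \F$, the commutator of $u(\lambda t, 0)$ and $u(\mu t, 0)$ acts as $-1$ raised to the power
    \[ \Tr\bigl( \kappa(\lambda^\sigma \mu + \lambda \mu^\sigma) \bigr) = \Tr\bigl( \lambda^\sigma (\kappa\mu + \kappa^\sigma \mu^2) \bigr), \]
    where $\Tr$ is the trace from $\F$ to $\F_2$.
    The radical of this form has two elements.
    Hence $q/2$ of the operators $\pi(u(\mu t,0))$ transform under conjugation by distinct characters; they are linearly independent, so $\dim \pi \geq \sqrt{q/2}$.

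    Let $\xi$ be a unit vector and let $Q$ be the orthogonal projection onto $\mathbb{C}\xi$.
    Then $|\langle u\xi, \xi \rangle|^2 = \langle \pi(u) Q \pi(u)^{-1}, Q \rangle$ for the Hilbert--Schmidt inner product.
    The conjugation representation factors through the first coordinate, and by Schur's lemma the invariant component of $Q$ has squared norm $1/\dim\pi$.
    Hence $\Ex |\langle u\xi, \xi \rangle|^2 \leq 1/\dim\pi + \varepsilon$.
\end{proof}

To use these results in permutation representations with infinite orbits, we need a separation property.

\begin{proposition}\label{pr:closed}
    If $V \leq U$ is normalized by a subgroup of finite index in $T$, then $V = \bigcap_F V\,U(F)$, where $F$ runs through all levels.
\end{proposition}
\begin{proof}
    The group $V$ is normalized by $T' := \{ t^n \mid t \in T \}$ for some $n \geq 1$.
    Let $R'$ be the subring generated by $T'$.
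    It is a finitely generated ring, and $R$ is a finitely generated $R'$-module.
    By Krull's intersection theorem, each $R'$-submodule $L$ of $R$ is the intersection of the modules $L + \mathfrak m^k R$, where $\mathfrak m$ is a maximal ideal of $R'$ and $k \geq 1$.
    The ideals $\mathfrak m^k R$ have finite index, so $L$ is closed in the topology defined by the ideals~$I_F$.
    This applies to the set $M$ of first coordinates of $V$, and to $M' := \{ b \mid z(b) \in V \}$.

    Let $g \in \bigcap_F V\,U(F)$.
    Since $M$ is closed, we may multiply $g$ by an element of $V$ and assume that $g = z(b)$.
    Fix a level $F$ and let $T'' := \{ t \in T' \mid t \equiv 1 \bmod I_F \}$.
    Then $[T'', V] \leq V \cap U(F)$, and the first coordinates of $[T'',V]$ form the module $JM$, where $J$ is the ideal of $R'$ generated by all $t-1$ with $t \in T''$.
    Since $R'/J$ is finite, $JM$ is a closed subgroup of finite index in $M$, so it contains $M \cap I_{F'}$ for some level $F'$ divisible by $F$.
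    Write $g = g_1 g_2$ with $g_1 \in V$ and $g_2 \in U(F')$.
    The first coordinate of $g_1$ lies in $M \cap I_{F'}$, so $g_1 \in (V \cap Z)[T'',V]$, and hence $b \in M' + I_F$.
    As $F$ was arbitrary, $b \in M'$.
\end{proof}

For a subgroup $H \leq U$ and a $B$-set $X$, we write $P_H$ for the orthogonal projection of $\ell^2(X)$ onto the subspace of $H$-invariant vectors.

\begin{corollary}\label{cor:transfer}
    Let $X$ be a $B$-set, let $\xi \colon X \to \R$ be finitely supported and $T$-invariant, let $H \leq U$ and let $\varepsilon > 0$.
    Then the following holds for all sufficiently divisible levels $F$.
    If $u$ is a random element of $H$ whose image in $H/(H \cap U(F))$ is $\varepsilon$-spread, then
    \[ \Ex \langle u\xi, \xi \rangle \leq \|P_H \xi\|^2 + 2\varepsilon \|\xi\|^2 . \]
\end{corollary}
\begin{proof}
    It suffices to prove the inequality for the restriction $\xi'$ of $\xi$ to an orbit $Ho$, with $o$ in the support of $\xi$.
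    The orbit $To$ is finite, so Proposition~\ref{pr:closed} applies to $U_o$.
    Hence any given finite subset of $Ho$ injects into the set $\bar O$ of $(H \cap U(F))$-orbits in $Ho$, once $F$ is sufficiently divisible.

    If $Ho$ is finite, we may thus assume that $Ho = \bar O$, and the inequality is immediate.
    If $Ho$ is infinite, we may assume that the support $S$ of $\xi'$ injects into $\bar O$ and that $|S| \leq \varepsilon |\bar O|$.
    Let $\zeta$ be the push-forward of $|\xi'|$ to $\bar O$.
    Then $\|\zeta\| = \|\xi'\|$ and $\langle u\xi', \xi' \rangle \leq \langle u\zeta, \zeta \rangle$ for all $u \in H$, and the constant component of $\zeta$ has squared norm at most $\varepsilon \|\zeta\|^2$.
\end{proof}

\section{Property FW}\label{se:FW}

Let $\Gamma$ commensurate $A \subseteq X$, and let $\mathcal V$ be the affine space of all real functions on $X$ that differ from $1_A$ in finitely many points.
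The group $\Gamma$ acts on $\mathcal V$, and by Corollary~\ref{cor:borel}, $B$ has a fixed point.

\begin{proposition}\label{pr:angle}
    There is an absolute constant $q_0$ such that the following holds for $q \geq q_0$.
    If $p \in \mathcal V$ is fixed by $B$ and $\xi := wp - p$, then $\|P_U \xi\|^2 \geq \|\xi\|^2/20$.
\end{proposition}
\begin{proof}
    The function $\xi$ is finitely supported and $T$-invariant.
    We may assume that $\xi \neq 0$, and we rescale the inner product so that $\|\xi\| = 1$.
    For $r \in R$, let $\eta_r := w z(r) w p - p$.
    Since $z(r)$ fixes $p$, we have
    \begin{equation}\label{eq:eta}
        \|\eta_r\|^2 = \|z(r)\xi - \xi\|^2 = 2 - 2\langle z(r)\xi, \xi \rangle .
    \end{equation}
    Since $w z(r) w$ fixes $wp$, we also have $\|\eta_r - \xi\| = \|\xi\|$, that is,
    \begin{equation}\label{eq:iso}
        \langle \eta_r, \xi \rangle = \tfrac12 \|\eta_r\|^2 .
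    \end{equation}
    By~\eqref{eq:w}, $\eta_1 = v\xi$ has norm $1$, so $\langle z(1)\xi, \xi \rangle = 1/2$.
    By $T$-invariance, the same holds for $z(\lambda)$ with $\lambda \in \F^\times$.
    For $H := z(\F[x])$, this yields
    \begin{equation}\label{eq:half}
        \|P_H \xi\|^2 \leq \|P_{z(\F)} \xi\|^2 = \frac1q \sum_{\lambda \in \F} \langle z(\lambda)\xi, \xi \rangle = \frac12 + \frac1{2q} .
    \end{equation}

    Now let $r$, $s$, $\gamma$ and $u_j$ be as in Proposition~\ref{pr:gamma}.
    Then $\gamma$ fixes both $p$ and $w z(r) w p$, so it fixes $\eta_r$.
    Hence~\eqref{eq:iso} remains true if $\xi$ is replaced by $\bar\xi := \frac15 \sum_{j=0}^4 \gamma^j \xi$, and the Cauchy--Schwarz inequality gives $\|\bar\xi\|^2 \geq \frac14 \|\eta_r\|^2$.
    Since $\gamma^j \xi = u_j \xi$, we obtain from~\eqref{eq:eta} that
    \begin{equation}\label{eq:main}
        \frac15 + \frac2{25} \sum_{j=1}^4 (5-j) \langle u_j \xi, \xi \rangle \ \geq\ \frac12 - \frac12 \langle z(r)\xi, \xi \rangle .
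    \end{equation}

    We will average~\eqref{eq:main}.
    Let $F$ be a level, and let $m > \deg F$ be a prime so large that each class in $C^\times$ contains an irreducible polynomial of degree $m$; this is possible by Dirichlet's theorem for $\F[x]$ \cite[Theorem~4.8]{Rosen}.
    Let $r \in \F[x]$ be a random irreducible polynomial of degree $m$ whose class is uniform in $C^\times$.
    Let $\alpha \in \F$ be uniform and independent of $r$, and let
    \[ s := (x+\alpha)^{q^m-1} = 1 + \frac{x^{q^m} + x}{x+\alpha} \ \in T . \]
    Then $r$ divides $1+s$ in $R$, as required.

    The image of $z(r)$ in $H/(H \cap U(F)) \cong C$ is $\frac1{q-1}$-spread.
    Indeed, on a local factor of $C$, the sum of a non-trivial additive character over the units is minus its sum over the maximal ideal.

    Next, let $1 \leq j \leq 4$, let $a_j := r^{1-\sigma}(1+s^j)^\sigma \in R/I_F$ be the first coordinate of $u_j$, and let $\chi$ be a non-zero $\F$-linear form on $R/I_F$.
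    Choose a local factor $C_l$ of $C$ such that $\chi$ is non-zero on $C \otimes C_l^\sigma$, and let $x_0$ be a corresponding root of $F$.
    Then $x_0^{q^m} \neq x_0$ by the choice of $m$, so $s(x_0)$ is an injective function of $\alpha$.
    Hence for all but at most four values of $\alpha$, the element $1+s^j$ is a unit in $C_l$, and the form $a \mapsto \chi(a(1+s^j)^\sigma)$ is non-zero.
    By Proposition~\ref{pr:zeros}, $\Pr[\chi(a_j) = 0] = O(q^{-1/6})$.
    The distribution of $a_j$ is invariant under $\F^\times$, so the non-zero values of $\chi(a_j)$ are equally likely.
    Since each non-trivial character of $R/I_F$ has the form $(-1)^{\Tr \chi}$, it follows that $a_j$ is $O(q^{-1/6})$-spread.

    By Proposition~\ref{pr:spread}, there is therefore an $\varepsilon = O(q^{-1/12})$, depending only on $q$, such that the images of $z(r)$ in $H/(H \cap U(F))$ and of $u_1, \dots, u_4$ in $U/U(F)$ are $\varepsilon$-spread.
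    We now take $F$ so divisible that Corollary~\ref{cor:transfer} applies to $H$ and to $U$.
    Taking expectations in~\eqref{eq:main} and using~\eqref{eq:half}, we find
    \[ \frac15 + \frac45 \bigl( \|P_U \xi\|^2 + 2\varepsilon \bigr) \ \geq\ \frac14 - \frac1{4q} - \varepsilon . \]
    So $\|P_U \xi\|^2 \geq 1/16 - O(q^{-1/12})$.
\end{proof}

\begin{theorem}\label{thm:main}
    Let $q \geq q_0$.
    The elementary Suzuki group $\Gamma_0 \leq \Sp_4(\F_q(x,y))$ is finitely generated, has property FW, and acts on a real tree without fixed point.
    In particular, each of its subgroups of finite index has property FA and fails to have property F$\R$.
\end{theorem}
\begin{proof}
    By Propositions~\ref{pr:fg} and~\ref{pr:tree}, it suffices to show that $\Gamma$ has property FW.
    Let $A$, $p$ and $\xi$ be as above.
    The function $\xi_0 := P_U \xi$ is obtained by averaging $\xi$ over the finite $U$-orbits and discarding the infinite ones, so it is finitely supported.
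    It is $B$-invariant, because $T$ normalizes $U$.
    So $p' := p + \frac12 \xi_0$ is again a $B$-fixed point of $\mathcal V$.
    As $w\xi = -\xi$, we have $\langle \xi, w\xi_0 - \xi_0 \rangle = -2\|\xi_0\|^2$, and hence
    \[ \|wp' - p'\|^2 = \bigl\| \xi + \tfrac12(w\xi_0 - \xi_0) \bigr\|^2 \leq \|\xi\|^2 - \|\xi_0\|^2 \leq \tfrac{19}{20} \|wp - p\|^2 . \]
    Moreover, $\|p' - p\| \leq \|wp - p\|$.
    Iterating, we obtain a Cauchy sequence whose limit in $1_A + \ell^2(X)$ is fixed by $B$ and by $w$.
    By Remark~\ref{rem:comm}\eqref{comm:hilb}, $\Gamma$ transfixes $A$.
\end{proof}

The following consequence answers \cite[Question~4.1]{Gen}.

\begin{corollary}\label{cor:Genevois}
    For $q \geq q_0$, the group $\Gamma_0$ has property FW, does not have property~(T), and all of its finitely generated abelian subgroups are undistorted.
\end{corollary}
\begin{proof}
    A group with property (T) has bounded orbits on every real tree; see, for instance, \cite{CDH}.
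    The last assertion is known for all finitely generated linear groups in positive characteristic \cite{But}, and we recall why.
    Let $H \cong \Z^n$ be a subgroup of $\Gamma_0$, and triangularize it over a finite extension $L$ of $K$.
    Unipotent matrices have finite order, so the diagonal entries embed $H$ into $(L^\times)^4$.
    An element of $L^\times$ on which all discrete valuations vanish is a root of unity.
    Hence finitely many discrete valuations of the diagonal entries embed $H$ into some $\Z^k$.
    Each of them is bounded by a constant multiple of the word length in $\Gamma_0$.
\end{proof}

\section{From characteristic two to characteristic zero}\label{se:zero}

We finally show that $\Gamma_0$ is a quotient of a real linear group with property FW.
Let $S = \Z[X_1, \dots, X_k]$ be a polynomial ring with an ideal $J$ such that $S/J \cong R$, and embed $S$ into $\R$.
We write $\EL_n$ for the group generated by the elementary matrices.
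We will use that for $n \geq 3$, the group $\EL_n(S) \ltimes S^n$ has property (T), so that its isometric actions on Hilbert spaces have bounded orbits.
This combines property~(T) for $\EL_n(S)$ \cite[Theorem~1.1]{EJ} with the relative property (T) from \cite{Shalom}.

\begin{definition}
    Let $d \geq 4$, and view matrices of size $3d$ as consisting of $d \times d$ blocks, indexed by $\{0,1,2\}$.
    For $i \neq j$, let $e_{ij}(M)$ be the identity matrix with $M$ added in block $(i,j)$.
    Let $E_{ij}$ be the group of all $e_{ij}(M)$, where $M$ has entries in $J$ if $j = 0$ and in $S$ otherwise.
    Let $\mathcal N \leq \SL_{3d}(S)$ be generated by the six groups $E_{ij}$.
\end{definition}

The next proof uses the method of angles between fixed spaces from \cite{DJ,EJ}.

\begin{proposition}\label{pr:N}
    The group $\mathcal N$ is finitely generated.
    If $d$ is large enough, then each isometric action of $\mathcal N$ on a Hilbert space has a fixed point.
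\end{proposition}
\begin{proof}
    The group $L := \langle E_{12}, E_{21} \rangle \cong \EL_{2d}(S)$ normalizes the abelian groups $E_{01}E_{02}$ and $E_{10}E_{20}$.
    As $J$ is finitely generated, each of these is a sum of finitely many copies of the natural module $S^{2d}$ or of its dual.
    So $\mathcal N$ is finitely generated, and in any isometric action, $L$ and all $E_{ij}$ have bounded orbits.

    Let $G_1 := E_{01}$, $G_2 := E_{12}$ and $G_3 := E_{20}$.
    Any two of these have the form $E_{ij}$, $E_{jk}$.
    They generate a group $H \leq E_{ij}E_{jk}E_{ik}$, which therefore has a fixed point.
    Consider a unitary representation of $H$ without non-zero invariant vectors, and let $P$ and $Q$ be the projections onto the invariants of $E_{ij}$ and $E_{jk}$.
    We claim that $\|QP\| \leq \varepsilon := 2^{-d/2}$.
    By disintegration, we may assume that the central subgroup $[H,H]$ acts by a character $\psi$.
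    If $\psi = 1$, then $P$ and $Q$ commute, so $QP = 0$.
    Otherwise, $\psi(e_{ik}(MM')) \neq 1$ for some $M$ and $M'$ having a single non-zero entry each.
    By repeating the entry of $M$ in an arbitrary set of positions in its row, we find $2^d$ elements $g \in E_{ij}$ for which the characters $\psi([g,\cdot\,])$ of $E_{jk}$ are distinct.
    The corresponding projections $gQg^{-1}$ are mutually orthogonal, and $\|gQg^{-1}\xi\| = \|Q\xi\|$ if $P\xi = \xi$.
    This proves the claim.

    Let $\Pi_i$ be the nearest point projection onto the fixed space of $G_i$, and let $\delta(p) := \max_i \|p - \Pi_i p\|$.
    By the claim, the distance from $p$ to the fixed space of $\langle G_i, G_j \rangle$ is at most $2\delta(p)/(1-\varepsilon) \leq 4\delta(p)$, and so $\|\Pi_i\Pi_j p - \Pi_j\Pi_i p\| \leq 8\varepsilon\delta(p)$.
    Hence
    \[ \|\Pi_i p - \Pi_j \Pi_i p\| \leq \|p - \Pi_j p\| + 8\varepsilon\delta(p) . \]
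    It follows that $\Pi_3\Pi_2\Pi_1$ moves $p$ by $O(\delta(p))$ and that $\delta(\Pi_3\Pi_2\Pi_1 p) = O(\varepsilon\delta(p))$.
    For large $d$, the iterates converge to a point fixed by $G_1$, $G_2$ and $G_3$.
    This point is fixed by $\mathcal N_1 := \langle E_{01}, E_{02}, E_{10}, E_{20} \rangle$.
    Since $\mathcal N = L\,\mathcal N_1$, its $\mathcal N$-orbit is bounded, and so $\mathcal N$ has a fixed point.
\end{proof}

\begin{proposition}\label{pr:central}
    Let $G$ be a finitely generated perfect group and let $D$ be a central subgroup.
    If $G/D$ has property FW, then so has $G$.
\end{proposition}
\begin{proof}
    Suppose that $G$ acts transitively on $X$ and commensurates a subset $A$ that is neither finite nor cofinite.
    The image of $D$ acts freely on $X$.
    If this image is finite, then $D$ transfixes $A$, and we contradict Remark~\ref{rem:comm}\eqref{comm:quot}.
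    So it is infinite.
    Let $Y$ be a finite connected subgraph of the Schreier graph containing all split edges, and choose $c \in D$ with $cY \cap Y = \emptyset$; notice that $c$ is an automorphism of this graph.
    Let $A_1 \in \{ A, X \setminus A \}$ be disjoint from $cY$, and let $A_2 \in \{ cA, X \setminus cA \}$ be disjoint from $Y$.
    No edge leaves $A_1 \cap A_2$, so $A_1 \cap A_2 = \emptyset$.
    As $A \mathbin\triangle cA$ is finite and non-empty, this forces one of $A$ and $cA$ to be a proper subset of the other.
    But then $g \mapsto |gA \setminus A| - |A \setminus gA|$ is a non-zero homomorphism from $G$ to $\Z$.
\end{proof}

\begin{theorem}\label{thm:zero}
    For some $n$, there is a finitely generated subgroup of $\SL_n(\R)$ that has property FW and acts on a real tree without fixed point.
\end{theorem}
\begin{proof}
    Let $q \geq q_0$ and let $d$ be as in Proposition~\ref{pr:N}.
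    Since $\Gamma_0$ is generated by unitriangular matrices, we have $\Gamma_0 \leq \EL_4(R) \leq \EL_d(R)$.
    Choose a finitely generated subgroup $\Lambda \leq \EL_d(S)$ with image $\Gamma_0$, and place it in block $(0,0)$.
    It normalizes~$\mathcal N$.
    Reducing block $(0,0)$ modulo $J$ defines a surjective homomorphism $\mathcal N\Lambda \to \Gamma_0$ that is trivial on $\mathcal N$.
    If $g \in \Lambda$ is congruent to $1$ modulo $J$, then Whitehead's identity
    \[ \diag(g, g^{-1}, 1) = e_{10}(g^{-1}-1)\, e_{01}(1)\, e_{10}(g-1)\, e_{01}(-g^{-1}) \]
    shows that $g$ agrees modulo $\mathcal N$ with $\diag(1,g,1)$, which commutes with $\Lambda$.
    So $G := \mathcal N\Lambda/\mathcal N$ is a central extension of $\Gamma_0$.

    Since $\Gamma_0$ is finitely generated and perfect, there is a finitely generated subgroup $G' \leq [G,G]$ mapping onto $\Gamma_0$.
    Then $[G',G'] = [G,G]$, so $G'$ is perfect, and it has property FW by Theorem~\ref{thm:main} and Proposition~\ref{pr:central}.
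    Let $\Delta \leq \SL_{3d}(\R)$ be the preimage of $G'$ in $\mathcal N\Lambda$.
    By Proposition~\ref{pr:N} and Remark~\ref{rem:comm}\eqref{comm:quot} and~\eqref{comm:hilb}, $\Delta$ is finitely generated and has property FW.
    It acts without fixed point on the tree of Proposition~\ref{pr:tree}, through its quotient $\Gamma_0$.
\end{proof}

\section{A concluding remark}

\begin{remark}
    \begin{enumerate}[(a)]
        \item
            The proof of Proposition~\ref{pr:half} works for every homomorphism $\varphi \colon T \to \R$ that is not an eigenvector of $\sigma$.
            The statement fails for $\varphi(t) = -\log|t|$, which satisfies $\varphi \circ \sigma = \sqrt2\,\varphi$.
            This is how the real tree escapes the argument of section~\ref{se:torus}.
        \item
            We have made no attempt to optimize $q_0$.
            We do not know whether $\Gamma_0$ is finitely presented, nor whether Theorem~\ref{thm:zero} holds with $\SL_n(\Z)$ in place of $\SL_n(\R)$.
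    \end{enumerate}
\end{remark}

\end{document}
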